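\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\advance\textwidth 0.5in \advance\oddsidemargin -0.25in
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\de{\delta} \def\De{\Delta}
\def\om{\omega} \def\ka{\kappa} \def\ph{\varphi} \def\pa{\partial}
\def\TT{\mathbb{T}} \def\AA{\mathcal{A}} \def\RR{\mathcal{R}}
\newtheorem{The}{Theorem}
\newtheorem{prop}{Proposition}
\def\proof{\paragraph{Proof.}} \def\qed{\vrule height0.6em width0.3em depth0pt\bigskip}

\title{\bf The Generalized Symmetry Method for Discrete Equations near a Constant Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We study arbitrary analytic equations on the square lattice near a nondegenerate constant solution. Suppose that there is one generalized symmetry, of any order, vanishing on this solution. We derive integrability conditions which do not depend on the order. We prove that the equation then has infinite commuting hierarchies in both directions, starting at order one or, in a case of Tzitzeica type, at order two. Up to point transformations, the equation is fixed by its cubic Taylor polynomial. Every such symmetry is a sum of symmetries in the two directions, and an example shows that this can fail when there is no constant solution.
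\end{abstract}

\section{Introduction}\label{s1}

Generalized symmetries provide one of the main tests of integrability for the equations
\begin{equation}\label{i1}
u_{i+1,j+1}=F(u_{i+1,j},u_{i,j},u_{i,j+1}),\qquad i,j\in\mathbb Z .
\end{equation}
Levi and Yamilov \cite{ly09} showed that a symmetry of eq. (\ref{i1}) produces conservation laws, whose form depends on the order of the symmetry. To remove this dependence they assumed a second symmetry. To obtain a practical test they required a 5 points symmetry, and noted that this might exclude integrable equations. They also observed, but could not prove, that a 5 points symmetry is a sum of two symmetries, one in each direction.

The test was developed in \cite{ly11,ggh} and used in \cite{gy12} to classify a class of affine linear equations. Further conditions follow from the existence of a formal recursion operator \cite{mwx}, or from multiscale expansions \cite{hls}. It is now known that the 5 points test does miss integrable equations. The discrete Tzitzeica equations of \cite{adler,mx} require symmetries of order two, and there are equations which require higher orders \cite{gy19}. Each of these approaches fixes the order or the form of $F$, or assumes a hierarchy in advance.

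Here $F$ is an arbitrary analytic function, and we assume only one symmetry, of unknown order. Our hypothesis is that eq. (\ref{i1}) has a constant solution at which the linearization
\[
u_{1,1}=\al u_{1,0}+\be u_{0,1}+\ga u_{0,0}
\]
satisfies $\al\be\ga(\ga+\al\be)\ne0$, and that the symmetry is analytic and vanishes there. We prove that the equation is then linearizable by a point transformation, or else
\begin{equation}\label{i2}
\al+\be+\ga=1\qquad\mbox{or}\qquad \al=\be,\quad \ga=-1 .
\end{equation}
We also determine all its symmetries of this kind. It turns out that the 5 points test misses exactly one type of equation, and that this type has symmetries of all even orders. The three possible nonlinear types other than Burgers (KdV, sine-Gordon and Tzitzeica) recall the continuous theory \cite{zhsh}.

Several tools are borrowed. The symbolic method was used to prove that one symmetry implies infinitely many for homogeneous evolution equations in \cite{sw}, and was extended to differential-difference equations in \cite{mnw}. Multiwave series go back at least to \cite{ros}. The principle that an extra invariant forces resonant amplitudes to vanish, unless the dispersion law is degenerate, is due to Zakharov and Schulman \cite{zs80,zs88}. The new steps are the complete analysis of the resonances of eq. (\ref{i1}), and the proof that the resulting series are local and convergent.

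Section \ref{s2} fixes the notation. Section \ref{s3} gives two examples, one of which disproves the splitting property in general. The integrability conditions are derived in Section \ref{s4}. In Section \ref{s5} we construct the symmetries and state the main result, Theorem \ref{main}. Section \ref{s6} applies it to a class with an arbitrary function of two variables, and Section \ref{s7} discusses its limits. Convergence is proved in the Appendix.

\section{Preliminary definitions}\label{s2}

All variables are complex. After moving the constant solution to $u=0$, we have
\begin{equation}\label{a1}
u_{1,1}=f=\al u_{1,0}+\be u_{0,1}+\ga u_{0,0}+N(u_{1,0},u_{0,0},u_{0,1}),
\end{equation}
where $N=N_2+N_3+\dots$ is convergent and $N_d$ is homogeneous of degree $d$. The constant solution is called {\it nondegenerate} if
\begin{equation}\label{a2}
\al\be\ga\ne0,\qquad \De=\ga+\al\be\ne0 .
\end{equation}
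This is assumed for eq. (\ref{a1}) throughout. The class (\ref{a1}, \ref{a2}) is invariant under $i\to-i$, $j\to-j$ and $i\leftrightarrow j$.

As in \cite{ly09}, the independent variables are $u_{i,0},u_{0,j}$, and $T_1,T_2$ are the shifts. Every $u_{i,j}$ is a convergent series in finitely many independent variables. In particular, $u_{i,1}$ depends only on $u_{0,1}$ and on the $u_{l,0}$ with $l$ between $0$ and $i$. A {\it symmetry} $du_{0,0}/dt=g$ is given by a function $g$ of finitely many independent variables such that
\begin{equation}\label{a3}
Lg=0,\qquad L=T_1T_2-f_{u_{1,0}}T_1-f_{u_{0,1}}T_2-f_{u_{0,0}} .
\end{equation}
It is {\it horizontal} if it depends only on the $u_{i,0}$, {\it vertical} if it depends only on the $u_{0,j}$, and a {\it point} symmetry if it depends only on $u_{0,0}$. A horizontal symmetry has {\it order} $n$ if it depends on $u_{-n,0},\dots,u_{n,0}$, and essentially on both extreme variables. The order of a vertical symmetry is defined in the same way.

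We call $g$ {\it regular} if it is analytic at the origin and $g(0)=0$. This is a mild requirement. By the Appendix, a symmetry which is meromorphic at the origin is analytic there. By eq. (\ref{a3}), $g(0)=0$ is automatic when $\al+\be+\ga\ne1$.

Let $\TT=(\mathbb C^*)^2$ be the multiplicative group of points $k=(X,Y)$, with unit $e=(1,1)$. The {\it dispersion curve} $C\subset\TT$ is given by
\[
P(k)=XY-\al X-\be Y-\ga=0,\qquad\mbox{i.e.}\quad Y=\frac{\al X+\ga}{X-\be} .
\]
By (\ref{a2}) it is the Riemann sphere without four distinct {\it ends} $X=0$, $X=\infty$, $Y=0$, $Y=\infty$. The functions $X^i$ ($i\in\mathbb Z$) and $Y^j$ ($j\ne0$) form a basis of the regular functions on $C$. We write such a function as $\om=\om_1(X)+\om_2(Y)$, which also extends it to $\TT$. Put
\[
k_*=(\ka_1,\ka_2)=(-\be\ga/\al,\,-\al\ga/\be),\qquad \bar k=k_*/k .
\]
As $XY\,P(\bar k)=-\ga P(k)$, the map $k\to\bar k$ is an involution of $C$. In particular, $e\in C$ iff $k_*\in C$. The first condition in (\ref{i2}) says that $e\in C$. The second says that $k_*=e\notin C$. On $C$ we use the notation
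\[
\om'=\frac{d\om}{d\log X},\qquad \tau=\frac{d\log Y}{d\log X} .
\]

\begin{prop}\label{p1}
(i) If $h\in\TT$ and $hC\subset C$, then $h=e$.

(ii) A point $h\ne k_*$ is the product of at most one unordered pair of points of $C$. Such products are dense in $\TT$.

(iii) If $\om$ is not constant, the forms $d\log X$, $d\log Y$, $d\om$ are linearly independent on $C$. Thus $\tau$ is not constant, and $\om'$ is not of the form $A+B\tau$.
\end{prop}

\proof (i) The polynomial $P(hk)$ must be proportional to $P(k)$, and we compare coefficients.

(ii) If $k_1k_2=h=(p,q)$, then $X_1X_2=p$, and $Y_1Y_2=q$ reads
\begin{equation}\label{a4}
\be(q-\ka_2)(X_1+X_2)=q(p+\be^2)-\al^2p-\ga^2 .
\end{equation}
For $q\ne\ka_2$ this determines the pair. For $q=\ka_2$ the right hand side equals $-\al\De(p-\ka_1)/\be$, so that $h=k_*$. Density follows by counting dimensions.

(iii) Compare the residues at the ends $X=0$ and $Y=0$. \qed

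Let $a$ be a homogeneous polynomial of degree $d$ in the $u_{i,j}$. Its {\it symbol} $\hat a(k_1,\dots,k_d)$ is the coefficient of $\epsilon_1\cdots\epsilon_d$ after the substitution $u_{i,j}=\sum_s\epsilon_sX_s^iY_s^j$. Restriction of symbols to $C^d$ is a bijection between the homogeneous polynomials of degree $d$ in the independent variables and the symmetric regular functions on $C^d$. Let $\AA$ be the algebra of formal series $g=\sum g_d$ of such polynomials. The number of variables in $g_d$ may grow with $d$.

For $I\subset\{1,\dots,d\}$ put $k_I=(k_s)_{s\in I}$ and $K_I=\prod_{s\in I}k_s$, and let $K=k_1\cdots k_d$. Let $\RR$ be the algebra of sequences $V=(V_0,V_1,\dots)$, where $V_d$ is a symmetric rational function on $C^d$, with the product
\[
(VW)_d=\sum_I V_{|I|}(k_I)\,W_{d-|I|}(k_{I^c}) .
\]
The shifts $T_1,T_2$ act on $\RR$ as automorphisms, multiplying $V_d$ by the two coordinates of $K$. Let $U\in\RR$ have $U_0=0$, and let $a[U]$ be the result of substituting $T_1^iT_2^jU$ for $u_{i,j}$ in $a$. If $a$ has degree $m$, then
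\begin{equation}\label{a5}
a[U]_d=\sum \hat a(K_{I_1},\dots,K_{I_m})\prod_{r=1}^mU_{|I_r|}(k_{I_r}),
\end{equation}
where the sum is over the partitions of $\{1,\dots,d\}$ into $m$ blocks.

By Proposition \ref{p1}, $P(K)\not\equiv0$ on $C^d$ for $d\ge2$. So eq. (\ref{a1}) has a unique solution $U\in\RR$ with $U_0=0$, $U_1=1$. It is given by the recursion
\begin{equation}\label{a6}
P(K)\,U_d=N[U]_d,\qquad d\ge2 .
\end{equation}
The map $g\to g[U]$ is a homomorphism $\AA\to\RR$ commuting with the shifts. If the lowest term of $g$ is $g_d$, then the lowest component of $g[U]$ is $\hat g_d$. Hence this map is injective.

For $d\ge2$ let $Z_d\subset C^d$ be the hypersurface $P(K)=0$. An irreducible component of $Z_d$ is called {\it active} if $U_d$ has a pole along it. When $d=3$ and $k_*=e\in C$, the three surfaces $k_ak_b=e$ are called {\it exceptional}.

\begin{prop}\label{p2}
The functions $U_{|I|}(k_I)$ with $|I|<d$ have no pole along a nonexceptional component of $Z_d$.
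\end{prop}

\proof By eq. (\ref{a6}), a polar divisor of such a function has the form $Z'\times C^{d-m}$, where $Z'$ is a component of $Z_m$ and $2\le m<d$. Suppose that it lies in $Z_d$. Proposition \ref{p1} then gives $d-m=1$ and $k_1\cdots k_m=e$ on $Z'$, so that $e\in C$. By part (ii) of that Proposition, the fibres of the product map $C^m\to\TT$ have dimension at most $m-2$, except for the fibre over $k_*$ when $m=2$. As $\dim Z'=m-1$, we get $m=2$ and $k_*=e$. \qed

\section{Integrable examples}\label{s3}

The first example shows why order two has to be considered. Mikhailov and Xenitidis \cite{mx} found that the equation
\begin{equation}\label{b1}
(u_{0,0}+u_{1,1})u_{1,0}u_{0,1}+1=0
\end{equation}
has the symmetry
\[
g=u_{0,0}(T_1-1)\frac1{G\;T_1^{-1}G},\qquad G=u_{1,0}u_{0,0}u_{-1,0}-1 .
\]
Putting $u=c(1+v)$ with $2c^3=-1$, we get
\begin{equation}\label{b2}
v_{1,1}=-2v_{1,0}-2v_{0,1}-v_{0,0}+2(v_{1,0}^2+v_{1,0}v_{0,1}+v_{0,1}^2)+\dots
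\end{equation}
So the constant solution is nondegenerate, and the second condition in (\ref{i2}) holds. The symmetry is regular, and the symbol of its linear part is proportional to $X^2+X-X^{-1}-X^{-2}$.

The second example shows that the splitting property observed in \cite{ly09} needs a hypothesis. Put $w_{i,j}=\sqrt{u_{i+1,j}-u_{i,j}}$ and consider the equation
\begin{equation}\label{b3}
w_{0,1}=w_{0,0}+1,\qquad\mbox{i.e.}\quad u_{1,1}=u_{0,1}+\left(\sqrt{u_{1,0}-u_{0,0}}+1\right)^2 .
\end{equation}
It has no constant solution.

\begin{The}\label{t1}
Eq. (\ref{b3}) has the 5 points symmetry $g=\Phi-\Psi$, where
\[
\Phi=\frac{w_{0,0}+w_{-1,0}}{w_{0,0}-w_{-1,0}},\qquad \Psi=u_{0,1}-2u_{0,0}+u_{0,-1} .
\]
This symmetry is not the sum of a horizontal and a vertical symmetry.
\end{The}

\proof Write $w=w_{0,0}$. We have
\[
(T_1-1)\Phi=2+2wH,\qquad H=\frac1{w_{1,0}-w}-\frac1{w-w_{-1,0}},
\]
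and $(T_1-1)\Psi=(w+1)^2-2w^2+(w-1)^2=2$. Hence $dw/dt=H$. As $T_2H=H$, the flow preserves eq. (\ref{b3}).

If $g$ were such a sum, then $\Psi+\phi(u_{0,0})$ would be a symmetry for some $\phi$. With the independent variables $x=u_{0,0}$, $z=u_{0,1}$ and $w$, this means
\[
\frac{2+\phi(z+(w+1)^2)-\phi(z)}{w+1}=\frac{2+\phi(x+w^2)-\phi(x)}{w} .
\]
The right hand side cannot depend on $x$, so $\phi'$ is a constant. We are left with $2/(w+1)+\phi'=2/w$, which is false. \qed

\section{Derivation of the integrability conditions}\label{s4}

For a regular function $\om$ on $C$ put
\[
E_d=\om(k_1)+\dots+\om(k_d)-\om(K) .
\]
Let $D_\om$ be the derivation of $\RR$ which multiplies $V_d$ by $\sum_s\om(k_s)$. It commutes with the shifts.

\begin{The}\label{t2}
Let $g\in\AA$ satisfy $g_0=0$ and $Lg=0$, and let $\om=\hat g_1$. Then:

(i) $g[U]=D_\om U$, so that $g$ is determined by $\om$;

(ii) $E_d=0$ on every nonexceptional active component of $Z_d$;

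(iii) if $\om$ is a combination of $X^{n'},\dots,X^n$, where $n'\le0\le n$, then $g$ depends only on $u_{n',0},\dots,u_{n,0}$.
\end{The}

\proof (i) Let $L$ act on $\RR$, with its coefficients evaluated at $U$. Both $g[U]$ and $D_\om U$ are annihilated by $L$, and their components of degree $0$ and $1$ agree. As $(LV)_d$ equals $P(K)V_d$ plus terms containing only lower components of $V$, they coincide.

(ii) The component of degree $d$ of the identity (i) is
\begin{equation}\label{c1}
E_dU_d=\sum_{m=2}^d g_m[U]_d .
\end{equation}
By eq. (\ref{a5}) and Proposition \ref{p2}, the right hand side has no pole along a nonexceptional component.

(iii) Suppose that the claim holds for $g_{<d}=g_1+\dots+g_{d-1}$. Then $Lg_{<d}$ depends only on $u_{n',0},\dots,u_{n+1,0},u_{0,1}$, and $P(K)\hat g_d$ is the symbol of $-(Lg_{<d})_d$. As a function of $k_1$, this symbol has poles of orders at most $n+1,\,-n',\,1,\,0$ at the ends $X=\infty$, $X=0$, $Y=\infty$, $Y=0$. For generic $k_2,\dots,k_d$, direct substitution shows that
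\begin{equation}\label{c2}
\begin{array}{l}
P(K)\mbox{ has simple poles at }X_1=\infty\mbox{ and at }Y_1=\infty,\\
\mbox{and is finite and nonzero at }X_1=0\mbox{ and at }Y_1=0 .
\end{array}
\end{equation}
Hence $\hat g_d$ is a combination of $X_1^{n'},\dots,X_1^n$. By symmetry the same holds for its other arguments. \qed

By part (iii), a regular symmetry which is not a point one has a nonconstant $\om$. This leads to conditions in which the order of the symmetry does not appear.

\begin{The}\label{t3}
Let eq. (\ref{a1}) have a regular symmetry which is not a point one. Then:

(i) $Z_d$ has no active component for $d\ge4$;

(ii) $Z_3$ has no active component unless $k_*=e$;

(iii) $Z_2$ has no active component unless $e\in C$ or $k_*=e$.
\end{The}

\proof Let $\om$ be the nonconstant symbol of the linear part of the symmetry. In (i) and (ii) let $Z$ be an active component. It is not exceptional, so $E_d=0$ on $Z$. Put $k_0=K$, which is a point of $C$.

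(i) Regard $Z$ as a subvariety of codimension 2 in $C^{d+1}$, with coordinates $k_0,\dots,k_d$. For $\theta=d\log X,\ d\log Y,\ d\om$, the covector
\[
\theta(k_1)+\dots+\theta(k_d)-\theta(k_0)
\]
annihilates the tangent space of $Z$. At a smooth point these three covectors are therefore linearly dependent. So some nontrivial combination of the three forms vanishes at all the points $k_0,\dots,k_d$. By Proposition \ref{p1}(iii), each such combination has finitely many zeros. Up to a factor, the combinations form a projective plane. Hence $d-1=\dim Z\le2$.

(ii) Let $d=3$ and $k_*\ne e$. Exchanging the two directions if necessary, we may assume $\ka_1\ne1$. Put $h=(p,q)=k_2k_3=k_0/k_1$. If $h=k_*$ identically on $Z$, then $k_1$ is arbitrary and $k_*C\subset C$, which is impossible. So, by Proposition \ref{p1}(ii), the projection $(k_0,k_1):Z\to C^2$ is generically finite, hence dominant. By eq. (\ref{a4}), $\om(k_2)+\om(k_3)$ is a rational function $\Sigma(h)$, and $E_3=0$ becomes the identity
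\begin{equation}\label{c3}
\om(k_0)-\om(k_1)=\Sigma(k_0/k_1)\qquad\mbox{on } C^2 .
\end{equation}

Let us examine $\Sigma$ near $h=e$. The contribution of $\om_2$ is regular for $p\ne\ka_1$, by the formula symmetric to (\ref{a4}). Let $\om_1=\sum_{|i|\le n}c_iX^i$, with $n$ minimal. For $n\ge1$ its contribution is a polynomial in $X_2+X_3$ with leading term $(c_n+c_{-n}p^{-n})(X_2+X_3)^n$. So there are two possibilities. Either $\Sigma$ is regular at $e$, or $\ka_2=1$, $n\ge1$ and
\[
\Sigma=\frac{M(p,q)}{(q-1)^n},\qquad M(p,1)=c\,(p-\ka_1)^n(c_n+c_{-n}p^{-n}),\quad c\ne0,
\]
with $M$ regular at $e$. In the second case $M(p,1)$ has at most a simple zero at $p=1$.

Now let $k_0$ tend to $k_1=k$ along $C$. Then $h=(1+\epsilon,\,1+\tau(k)\epsilon+\dots)$, and the left hand side of (\ref{c3}) is $\om'(k)\epsilon+O(\epsilon^2)$. In the first case we get $\om'=\Sigma_p(e)+\Sigma_q(e)\tau$, contrary to Proposition \ref{p1}(iii). In the second case $M(h)=O(\epsilon^2)$ for infinitely many slopes $\tau(k)$. Thus $M$ and $dM$ vanish at $e$, and $M(p,1)$ has a multiple zero at $p=1$. This is again a contradiction.

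(iii) Let $e\notin C$, so that $k_*\notin C$. By Proposition \ref{p1}, each component of $Z_2$ is mapped dominantly to $C$ by $k_1$, by $k_2$ and by $k_1k_2$. The product determines the pair up to order, so any two components are equal or are exchanged by $k_1\leftrightarrow k_2$. As $U_2$ is symmetric, we conclude:
\begin{equation}\label{c4}
\mbox{if }e\notin C,\mbox{ either all components of }Z_2\mbox{ are active or none is.}
\end{equation}
Suppose that all are active and that $k_*\ne e$.

Call $m$ a partner of $k$ if $(k,m)\in Z_2$. If $m$ is a partner of $k$, then so is $\overline{km}$, and the product of the two is $k_*/k\ne k_*$. By Proposition \ref{p1}(ii) there are no other partners.

Take a generic point $(k_1,k_2)\in Z_2$, put $l=k_1k_2$, and let $k_3$ be a partner of $l$. We claim that $k_3$ is not a partner of $k_1$. Otherwise $k_3=\bar l$ or $k_3=k_2$. The first case gives $lk_3=k_*\notin C$. In the second case $l$ is a partner of $k_2$, so $l=k_1$ or $l=\bar l$. This is impossible, since $k_2\ne e$ and $l$ is generic. In the same way, $k_3$ is not a partner of $k_2$.

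By eq. (\ref{a6}),
\begin{equation}\label{c5}
P(K)U_3=\hat N_2(k_1k_2,k_3)U_2(k_1,k_2)+\mbox{two similar terms}+\hat N_3 .
\end{equation}
Let $\zeta=0$ be a local equation of $Z_2$ at $(k_1,k_2)$, and let $r$ be the order of the pole of $U_2$. By (ii), $U_3$ has no pole along $Z_3$. By the claim, the two similar terms are regular near $(k_1,k_2,k_3)$. Hence $\zeta^rU_3$ is holomorphic near this point. But for fixed $k_1,k_2$, eq. (\ref{c5}) shows that $\zeta^rU_3$ is a nonzero constant times
\[
\hat N_2(l,k)/P(lk)=U_2(l,k),
\]
where $k$ is the third argument. This function has a pole at $k=k_3$, a contradiction. \qed

It remains to describe $Z_2$ and $Z_3$ in the cases left by Theorem \ref{t3}. The product $P(K)\prod_s(X_s-\be)$ is a nonzero polynomial of degree at most 2 in each $X_s$.

If $e\in C$ and $d=2$, this polynomial vanishes on the curves
\[
W_1=\{k_1=e\},\qquad W_2=\{k_2=e\},\qquad W_3=\{k_1k_2=k_*\} .
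\]
So it is proportional to $(X_1-1)(X_2-1)(X_1X_2-\ka_1)$.

If $k_*=e$ and $d=3$, it vanishes on the three surfaces $k_ak_b=e$. So it is proportional to $\prod_{a<b}(X_aX_b-1)$.

If $\al=\be$, $\ga=-1$ and $d=2$, then $\al\ne\pm1$ by (\ref{a2}), and the polynomial equals
\begin{equation}\label{c6}
\al(\al-1)\left[X_1^2X_2(X_2+1)+X_1(X_2^2-\mu X_2+1)+X_2+1\right],
\end{equation}
where $\mu=2(\al^2+\al+1)/\al$. The discriminant of the bracket with respect to $X_1$ equals 1 at $X_2=0$. Being symmetric, the polynomial therefore has no multiple factor.

In all three cases {\it the zeros of $P(K)$ are simple}. One more condition is needed to control the exceptional surfaces.

\begin{The}\label{t4}
Let $k_*=e\in C$, and let eq. (\ref{a1}) have a regular symmetry which is not a point one. Then $W_1$ and $W_3$ are not both active.
\end{The}

\proof Suppose that they are, and let $g$ be the symmetry. From $E_2=0$ on $W_1$ and $W_3$ we get $\om(k^{-1})=-\om(k)$. So $E_3=0$ on the surface $Z=\{k_1k_2=e\}$, and $E_3/P(K)$ is regular along $Z$. Modulo functions regular along $Z$, eqs. (\ref{c5}, \ref{c1}) read
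\[
P(K)U_3\equiv\hat N_2(k_1k_2,k_3)U_2(k_1,k_2),\qquad E_3U_3\equiv\hat g_2(k_1k_2,k_3)U_2(k_1,k_2) .
\]
As $U_2$ has a pole along $W_3$, it follows that
\[
\frac{E_3}{P(K)}\Big|_Z\,\hat N_2(e,k_3)=\hat g_2(e,k_3) .
\]
Here $\hat N_2(e,k_3)\not\equiv0$, because $W_1$ is active. So the restriction of $E_3/P(K)$ to $Z$ does not depend on $k_1$.

To compute it, let $k_2$ tend to $k_1^{-1}$. Then $k_1k_2=(1+\epsilon,\,1+\tau(k_1)\epsilon+\dots)$ and $\om(k_1)+\om(k_2)=\om'(k_1)\epsilon+\dots$. Expanding $\om(K)$ and $P(K)$ at $k_3$, we find
\[
\frac{E_3}{P(K)}\Big|_Z=\frac{\om'(k_1)-A-B\tau(k_1)}{A_1+B_1\tau(k_1)},
\]
where $A,B,A_1,B_1$ depend only on $k_3$. If this does not depend on $k_1$, then $\om'$ is an affine function of $\tau$, contrary to Proposition \ref{p1}(iii). \qed

\section{Hierarchies and 5 points symmetries}\label{s5}

In this Section we assume that eq. (\ref{a1}) has a regular symmetry which is not a point one. A regular function $\om$ on $C$ is called {\it admissible} if $E_d=0$ on every active component of every $Z_d$.

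\begin{The}\label{t5}
A function $\om$ is the symbol of the linear part of some $g\in\AA$ with $g_0=0$, $Lg=0$ if and only if it is admissible.
\end{The}

\proof Necessity is Theorem \ref{t2}(ii), except on the exceptional surfaces. If $W_3$ is not active, the lower $U_{|I|}$ have no pole along these surfaces, and the same proof applies. If $W_3$ is active, then $E_2=0$ on $W_3$ makes $\om$ odd under $k\to k^{-1}$, and so $E_3=0$ on them.

Now let $\om$ be admissible, and define $g_1$ by $\hat g_1=\om$. Suppose that $g_{<d}$ has been found such that the components of
\[
V=D_\om U-g_{<d}[U]
\]
of degree less than $d$ vanish. We have $LV=-(Lg_{<d})[U]$. The left hand side starts with $P(K)V_d$. Hence $Lg_{<d}$ has no terms of degree less than $d$, and $P(K)V_d$ is the symbol of a polynomial. So $V_d$ can have poles only along $Z_d$. On the other hand,
\begin{equation}\label{d1}
V_d=E_dU_d-\sum_{m=2}^{d-1}g_m[U]_d .
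\end{equation}

Let $Z$ be a component of $Z_d$ along which the lower $U_{|I|}$ have no pole. Then the sum in (\ref{d1}) is regular along $Z$. If $Z$ is not active, so is $U_d$. If $Z$ is active, then it is one of the components listed after Theorem \ref{t3}. The pole of $U_d$ is then simple and is cancelled by $E_d$.

The only other case is that $Z$ is exceptional, say $k_1k_2=e$, and $W_3$ is active. By Theorem \ref{t4}, $W_1$ is not active, so $\hat N_2(e,k)=0$ on $C$. Also $\om$ is odd, and therefore $\hat g_2(e,k)=\om(e)U_2(e,k)=0$. These zeros cancel the simple pole of $U_2(k_1,k_2)$ in eq. (\ref{c5}) and in $g_2[U]_3$. Thus $U_3$ has at most a simple pole along $Z$, and it is cancelled by $E_3$.

So $V_d$ is regular on $C^d$, and we define $g_d$ by $\hat g_d=V_d$. By induction $g[U]=D_\om U$. Then $(Lg)[U]=0$, and $Lg=0$. \qed

By Theorem \ref{t3} and (\ref{c4}), the equation belongs to exactly one of the following five types. The last column is obtained by writing out $E_d=0$. In type (c) its condition implies $\om(e)=0$, and for $k_*=e$ it says that $\om$ is odd.

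\begin{center}\small
\begin{tabular}{llll}
\hline
Type & Linear part & Active components & Admissible $\om$\\ \hline
(a) linear & any & none & all\\
(b) Burgers & $\al+\be+\ga=1$ & $W_1,W_2$ only & $\om(e)=0$\\
(c) KdV & $\al+\be+\ga=1$ & include $W_3$ or $Z_3$ & $\om(k)+\om(\bar k)=\om(k_*)$\\
(d) sine-Gordon & $\al=\be$, $\ga=-1$ & $Z_3$ only & $\om(k)+\om(k^{-1})=0$\\
(e) Tzitzeica & $\al=\be$, $\ga=-1$ & include $Z_2$ & see Proposition \ref{p3}\\ \hline
\end{tabular}
\end{center}

\begin{prop}\label{p3}
Every admissible $\om$ is a sum of admissible functions $\om_1(X)$ and $\om_2(Y)$. For every $n\ge1$ the following functions are admissible:
\[
X^n+X^{-n}-2\ \ \mbox{in types (a), (b)};\qquad X^n-\ka_1^nX^{-n}+\ka_1^n-1\ \ \mbox{in types (c), (d)} .
\]
In type (e) the admissible functions of $X$ are odd under $X\to X^{-1}$, and their degrees are exactly $2,4,6,\dots$ The lowest one is
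\begin{equation}\label{d2}
X^2-X^{-2}-\frac{2(\al+1)^2}{\al}\,(X-X^{-1}) .
\end{equation}
The same statements hold for functions of $Y$, with $\ka_2$ in place of $\ka_1$.
\end{prop}

\proof In types (a)--(d) the listed functions are checked by substitution. To split $\om$, normalize $\om_1(1)=0$. In type (b) this is enough. In types (c), (d) the function $\om(k)+\om(\bar k)$ is constant. As the $X^i,Y^j$ form a basis, $\om_1(X)+\om_1(\ka_1/X)$ is constant too. Setting $X=1$ shows that $\om_1$ is admissible.

In type (e) put $k_3=(k_1k_2)^{-1}$. Then $Z_2$ becomes the curve $k_1k_2k_3=e$ in $C^3$, which is invariant under permutations and under inversion. The condition $E_2=0$ reads $\om(k_1)+\om(k_2)=\om(k_3^{-1})$. It implies $\nu(k_1)+\nu(k_2)=\nu(k_3)$ for $\nu(k)=\om(k)+\om(k^{-1})$, in any order of the three points. Hence $\nu=0$. So $\om$ is admissible iff it is odd and $\sum_a\om(k_a)=0$ on $Z_2$. We take $\om_1$ and $\om_2$ odd.

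Let $S_1=\sum X_a$ and $S_2=\sum X_a^{-1}$. By (\ref{c6}), $Z_2$ is given by $S_1+S_2=\mu$. The function $\de=S_1-S_2=\prod(X_a-1)$ is not constant on $Z_2$. Since $X_1X_2X_3=1$, the power sum $\sum X_a^n$ is a polynomial in $S_1,S_2$ whose part of highest degree is $S_1^n$. Exchanging $S_1$ and $S_2$ gives $\sum X_a^{-n}$. So $\sum(X_a^n-X_a^{-n})$ is an odd polynomial in $\de$, of degree exactly $n$ for odd $n$ and less than $n$ for even $n$. For $n=1,2$ it equals $\de$ and $(\mu+2)\de$. This proves the statement about degrees, and gives (\ref{d2}).

In the same way $\sum\om_2(Y_a)$ is an odd polynomial in $\tilde\de=\prod(Y_a-1)$. On $Z_2$ we have
\[
Y_a-1=\frac{(\al-1)(X_a+1)}{X_a-\al},\quad \prod(X_a+1)=\frac{2(\al+1)^2}{\al},\quad \prod(X_a-\al)=\frac{\al(\al+1)\de}2 .
\]
Hence $\de\tilde\de=4(\al-1)^3(\al+1)/\al^2\ne0$. An odd polynomial in $\de$ and an odd polynomial in $1/\de$ have zero sum only if both vanish. So $\om_1$ and $\om_2$ are admissible. \qed

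We can now state the main result.

\begin{The}\label{main}
Let eq. (\ref{a1}, \ref{a2}) have a regular symmetry, of any order, which is not a point one. Then:
\begin{enumerate}
\item The equation belongs to one of the types (a)--(e). In type (a) it is linearizable by an analytic point transformation. In the other types (\ref{i2}) holds.
\item Taking the linear part is a bijection between the regular symmetries and the admissible functions. All regular symmetries commute, and each is the sum of a horizontal and a vertical regular symmetry.
\item In types (a)--(d) there are horizontal and vertical regular symmetries of every order $n\ge1$, and hence a 5 points symmetry. In type (e) they exist exactly for even $n$, and there is no regular 5 points symmetry other than zero.
\item Two such equations with the same Taylor polynomial of degree three are related by an analytic point transformation.
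\end{enumerate}
\end{The}

\proof By Theorem \ref{t5}, an admissible function of $X$ gives a formal solution of eq. (\ref{a3}). By Theorem \ref{t2}(iii) it is horizontal and has the same range as its linear part. By Theorem \ref{t7} of the Appendix it converges. The same holds for functions of $Y$. Together with Proposition \ref{p3} and Theorem \ref{t2}(i), this proves statement 3, the bijection and the splitting. The commutator of two regular symmetries has zero linear part, so it vanishes.

To prove statement 4, let two such equations, with series $U$ and $\tilde U$, agree in degrees less than $d$, where $d\ge4$. Then $U_d-\tilde U_d$ is the symbol of $N_d-\tilde N_d$ divided by $P(K)$. By Theorem \ref{t3}(i) it has no pole along $Z_d$, so it is regular on $C^d$. The polynomial $N_d-\tilde N_d$ depends only on $u_{1,0},u_{0,0},u_{0,1}$. By (\ref{c2}), the quotient is therefore bounded at the four ends in each variable, and so it is constant.

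The point transformation $u\to u+\lambda u^d$ adds $\lambda\,d!$ to $U_d$ and leaves the lower components unchanged. For a suitable $\lambda$ it makes $U_d=\tilde U_d$, and hence $N_d=\tilde N_d$. Induction gives a formal point transformation between the two equations. It converges by Proposition \ref{p4} of the Appendix.

In type (a) all $U_d$ are regular, and point transformations preserve this property. So the same induction, started at $d=2$, transforms the equation into its linear part. This proves statement 1. \qed

The bound in statement 3 is attained by eq. (\ref{b1}). If $Z_2$ were not active there, $U_2$ would be constant by the argument just given. Then $N_2$ would be a multiple of
\[
(\al v_{1,0}+\be v_{0,1}+\ga v_{0,0})^2-\al v_{1,0}^2-\be v_{0,1}^2-\ga v_{0,0}^2,
\]
which contains $v_{1,0}v_{0,0}$. This is not so in eq. (\ref{b2}), and the equation is of type (e). For $\al=-2$, formula (\ref{d2}) gives $X^2+X-X^{-1}-X^{-2}$, in agreement with Section \ref{s3}.

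\section{A simple classification problem}\label{s6}

The conditions (\ref{i2}) require only the first derivatives of $F$ at one point. As an illustration, consider the class
\begin{equation}\label{e1}
u_{1,1}=u_{1,0}+\ph(u_{0,0},u_{0,1}) .
\end{equation}
It contains the class $u_{1,1}=u_{1,0}+u_{0,1}+\phi(u_{0,0})$, for which 5 points symmetries were excluded in \cite{ly09}.

\begin{The}\label{t6}
Let $\ph(x,z)$ be analytic at a point $(c,c)$ where $\ph=0$ and $\ph_x\ph_z(\ph_x+\ph_z)\ne0$. If eq. (\ref{e1}) has a symmetry of any order which is meromorphic at $u=c$ and is not a point one, then $\ph$ is affine linear.
\end{The}

\proof Shift $c$ to zero. Here $\al=1$ and $\De=\be+\ga\ne0$. So neither condition in (\ref{i2}) holds, and the symmetry is regular. By Theorem \ref{main} there is a point transformation $\psi$ such that
\[
\psi(y+\ph(x,z))=\psi(y)+\be\psi(z)+\ga\psi(x) .
\]
Differentiating in $y$, we get $\psi'(y+\ph)=\psi'(y)$. As $\ph$ is not constant, $\psi$ is linear, and so is $\ph$. \qed

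For example, Theorem \ref{t6} applies to the discretization
\[
u_{1,1}-u_{1,0}-u_{0,1}+u_{0,0}=\lambda\sin u_{0,0},\qquad \lambda\ne0,
\]
of the sine-Gordon equation, since at least one of the solutions $u=0$, $u=\pi$ is nondegenerate.

\section{Conclusions}\label{s7}

Near a nondegenerate constant solution, one regular symmetry which is not a point one forces integrability in both directions. It is enough to search for symmetries of orders one and two, and order two is needed only when $\al=\be$, $\ga=-1$. In this setting the splitting property observed in \cite{ly09} holds at all orders.

Some hypothesis of this kind is necessary. Splitting fails for eq. (\ref{b3}). The bound on the order fails for the equation
\[
(u_{0,1}+1)(u_{0,0}-1)=\rho\,(u_{1,1}-1)(u_{1,0}+1),
\]
where $\rho$ is a primitive cube root of unity. Its lowest autonomous horizontal symmetry has order three \cite{gy19}, and both of its constant solutions are degenerate.

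The following problems are not solved here:
\begin{enumerate}
\item Listing the cubic Taylor polynomials which actually occur, and finding the corresponding equations in closed form;
\item Treating symmetries with $g(0)\ne0$. These exist only if $\al+\be+\ga=1$, and they reduce to regular ones when the equation has a point symmetry which moves the constant solution;
\item Extending the results to equations without a nondegenerate constant solution, such as the lattice potential KdV equation in its standard form.
\end{enumerate}

\paragraph{APPENDIX}

\begin{prop}\label{p4}
Let $\phi$ be a formal series in one variable with $\phi(0)=0$. Suppose that its values at the four vertices satisfy an analytic relation on the solutions of eq. (\ref{a1}), and that this relation can be solved for any one of the four values. Then $\phi$ converges.
\end{prop}

\proof Write the linear part of eq. (\ref{a1}) as $\sum_{v=0}^3c_vu_v=0$, numbering the vertices so that $|c_0|$ is minimal. Put $u_v=-c_0s/(3c_v)$ for $v=1,2,3$. Then the equation gives $u_0=s+O(s^2)$. Taking $u_0$ as the new parameter $s$, we obtain
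\[
\phi(s)=G\bigl(s,\phi(\lambda_1(s)),\phi(\lambda_2(s)),\phi(\lambda_3(s))\bigr),
\]
with $G,\lambda_v$ analytic, $\lambda_v(0)=0$ and $|\lambda_v'(0)|\le1/3$.

Subtract from $\phi$ its Taylor polynomial of degree $r$. This gives a fixed point equation for the remainder $\psi=O(s^{r+1})$. On a small disc $|\lambda_v(s)|\le|s|/2$, so the Lipschitz constant in the norm $\sup|\psi(s)/s^{r+1}|$ is $O(2^{-r})$. For large $r$ and a small enough disc we have a contraction of a ball, and hence an analytic solution. For large $r$ the equation also determines the coefficients of $\psi$ uniquely. So the formal solution is the analytic one. \qed

\begin{The}\label{t7}
Let $g$ depend on finitely many independent variables and satisfy eq. (\ref{a3}). If $g$ is a formal series with $g(0)=0$, or is meromorphic at the origin, then it is analytic at the origin.
\end{The}

\proof Let $g$ depend on $u_{l,0},u_{0,j}$ with $|l|,|j|\le n$. We show that $\chi=g_{u_{i,0}}$ is analytic, by descending induction on $i=n,\dots,1$. Differentiate eq. (\ref{a3}) with respect to $u_{i+1,0}$ and apply $T_1^{-1}$. The derivative $\pa u_{i+1,1}/\pa u_{i+1,0}=T_1^if_{u_{1,0}}$ does not vanish at the origin. So we get $T_2\chi=a\chi+b$, where $a$ is analytic, and $b$ is analytic by the induction hypothesis. Iterating, we have
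\begin{equation}\label{f1}
\chi\circ\Pi=a_r\chi+b_r ,
\end{equation}
with $a_r,b_r$ analytic. Here $\Pi$ is the analytic map with components $u_{l,r}$ and $u_{0,j+r}$, $|l|,|j|\le n$.

Let $\Lambda$ be the subspace on which all independent variables vanish except the $u_{0,j}$ with $j>n$. For large $r$, the restriction of $\Pi$ to $\Lambda$ is a submersion at the origin. Indeed, take a nontrivial combination of the linear parts of its components. Its symbol is $Y^r$ times a nonzero function from a fixed finite-dimensional space. So it has a pole of order greater than $n$ at $Y=\infty$, and the combination involves some $u_{0,j}$ with $j>n$.

In the formal case, the right hand side of (\ref{f1}) converges on $\Lambda$, where $\chi$ is constant. Composing with a section of $\Pi|_\Lambda$, we see that $\chi$ converges.

In the meromorphic case, suppose that the polar set $\mathcal D$ of $\chi$ contains the origin. By (\ref{f1}), the hypersurface $\Pi^{-1}(\mathcal D)$ is a union of components of the cylinder over $\mathcal D$. Therefore it contains $\Lambda$. Then $\mathcal D$ contains a neighbourhood of the origin, which is absurd.

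Using the symmetries of the square, we conclude that all partial derivatives of $g$, except possibly $g_{u_{0,0}}$, are analytic. Hence $g$ is the sum of an analytic function and a function $\phi(u_{0,0})$, and $L\phi$ is analytic. In the formal case $\phi$ converges by Proposition \ref{p4}. In the meromorphic case a pole of $\phi$ would give $L\phi$ a pole along $u_{1,1}=0$, which the other three terms cannot cancel. \qed

\end{document}
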